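\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\pers}{\operatorname{pers}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Q}{\mathcal{P}/{\sim_w}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Midpoint Approach to the Geometry of\\ Topological Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Topological Optimal Transport (TpOT) compares two point clouds by matching their points and their persistent homology classes at the same time. Zhang, Stumpf, Needham and Barbensi showed that it defines a geodesic metric on weak isomorphism classes of measure topological networks, and that for the exponent $p=2$ all geodesics are linear interpolations and the curvature is non-negative. We give a short, self-contained proof of these results. A single lifting lemma turns each geometric statement into an elementary fact about an $L^p$ norm. In particular, a geodesic is recovered from optimal couplings at its midpoint, with no dyadic subdivision and no passage to a limit. The same argument describes all geodesics for every $1<p<\infty$.
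\end{abstract}

\section{Introduction}

Persistent homology summarises the shape of a point cloud by a persistence diagram. Diagrams are compared by a form of optimal transport in which the diagonal can emit and absorb mass~\cite{FG,DL}, and for the quadratic cost they form a non-negatively curved geodesic space~\cite{TMMH,Che}. The point clouds themselves can be compared by the Gromov--Wasserstein (GW) distance~\cite{Memoli}, whose geodesics and curvature were determined by Sturm~\cite{Sturm}.

The \emph{Topological Optimal Transport} (TpOT) distance of Zhang, Stumpf, Needham and Barbensi~\cite{ZSNB} joins these two problems through a co-optimal transport term~\cite{HyperCOT}, which records the points lying on each generating cycle. Their main theoretical result describes the resulting space~\cite[Theorems 4, 6, 7 and 8]{ZSNB}: it is a metric space, it is geodesic, and for $p=2$ its geodesics are all linear interpolations and its curvature is non-negative. The longest step is the characterisation of geodesics. As in~\cite{Sturm,FGW}, it glues a chain of $2^n$ optimal couplings along a dyadic subdivision, estimates each term of the cost along the chain, and lets $n$ tend to infinity.

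In this paper we replace the chain by three optimal couplings which start at the midpoint. Two earlier ideas lie behind the argument. The first is to view a transport space as a quotient of an $L^p$ space. For GW distances this goes back to~\cite{Sturm}, and Bauer, M\'emoli, Needham and Nishino~\cite{BMNN} have developed it into a submetry theorem, with applications to geodesics and curvature for kernels valued in a metric space. Our lifting lemma is an analogue of that theorem. Their setting, a probability space with one kernel, does not include the diagonal, which we handle by the gluing device of Figalli and Gigli~\cite{FG} (see also~\cite{Che}). The second idea is that optimal couplings from an interior point of a geodesic are rigid, as in the treatment of Wasserstein space by Ambrosio, Gigli and Savar\'e~\cite[Section 7.2]{AGS}. We use these ideas but none of these theorems. The only results assumed are the textbook facts of Section~\ref{sec:facts}.

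The proof has the following parts.
\begin{itemize}
\item Optimal couplings exist (Proposition~\ref{prop:exist}). Placing the virtual diagonal point at infinity makes the marginal constraints closed, so no tightness estimate is needed.
\item Networks can be written as vectors, in such a way that the distances from one chosen network become $L^p$ distances (Lemmas~\ref{lem:project} and~\ref{lem:lift}). This is the only place where couplings are glued.
\item The metric property and the existence of geodesics follow from the norm axioms (Theorems~\ref{thm:metric} and~\ref{thm:geo}). The characterisation of geodesics follows from strict convexity, for all $1<p<\infty$ (Theorem~\ref{thm:convex}), and the curvature bound from an identity in Hilbert space (Theorem~\ref{thm:curv}).
\end{itemize}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:tpot} recalls the TpOT problem and proves the lifting lemma and the metric property. Section~\ref{sec:geodesics} treats geodesics and curvature.

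\section{Mathematical background}\label{sec:background}

\subsection{Diagrams and couplings}

Fix $p\in[1,\infty)$ and write $|\cdot|$ for the $\ell^p$ norm on $\R^2$. Put
\[
\Lambda=\{(a,b):0<a<b\},\qquad \Delta=\{(a,a):a>0\},\qquad H=\{(a,b):a<b\}.
\]
The point $\Proj(a,b)=(\frac{a+b}2,\frac{a+b}2)$ is a nearest point to $(a,b)$ on the diagonal line, and it is the only one if $p>1$. Let $\pers z=|z-\Proj z|$. On the convex set $\Lambda\cup\Delta$ this is a positive multiple of $b-a$, so it is affine there and vanishes exactly on $\Delta$.

We write $\Pi(\mu,\mu')$ for the set of couplings of two probability measures. For a space $Y$, let $\overline Y=Y\sqcup\{\partial\}$, where the virtual point $\partial$ stands for the diagonal. Given measures $\nu$ on $Y$ and $\nu'$ on $Y'$, an \emph{admissible coupling} is a measure $\xi$ on
\[
E=(\overline Y\times\overline{Y'})\setminus\{(\partial,\partial)\}
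\]
such that $\xi(A\times\overline{Y'})=\nu(A)$ and $\xi(\overline Y\times A')=\nu'(A')$ for all Borel sets $A\subset Y$ and $A'\subset Y'$. These form the set $\Pi_{\rm adm}(\nu,\nu')$.

\subsection{Standard facts}\label{sec:facts}

\begin{enumerate}
\item[(F1)] Every standard Borel space has a Borel injection into $[0,1]$. A Borel injection between standard Borel spaces is an isomorphism onto a Borel set~\cite[Section 15]{Kechris}.
\item[(F2)] On a locally compact Polish space, a sequence of Radon measures which is bounded on each compact set has a subsequence converging vaguely, that is, against all functions in $C_c$~\cite[Chapter 4]{Kallenberg}. Vague convergence passes to product measures, and the integral of a non-negative lower semicontinuous function is vaguely lower semicontinuous. For a Radon measure, $C_c$ is dense in $L^p$.
\item[(F3)] A measure $\xi$ on a product of two standard Borel spaces, with $\sigma$-finite first marginal $\nu$, can be written as $\nu(\diff y)\,\xi_y(\diff y')$ for a probability kernel $\xi_y$. (Apply~\cite[Theorem 5.3.1]{AGS} on pieces of finite measure.)
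\item[(F4)] For $1<p<\infty$, every $L^p$ space is strictly convex: if $\|f+g\|\ge\|f\|+\|g\|$, then $\|g\|f=\|f\|g$.
\end{enumerate}

\section{Topological Optimal Transport}\label{sec:tpot}

\subsection{Networks and their distance}

We begin with the definitions of~\cite{ZSNB}.

\begin{definition}[Measure Topological Network]\label{def:network}
A \emph{measure topological network}, or \emph{network}, is a triple $P=((X,k,\mu),(Y,\iota,\nu),\omega)$ in which
\begin{itemize}
\item $(X,\mu)$ is a Polish probability space, and $k:X\times X\to\R$ is bounded, symmetric and Borel;
\item $\nu$ is a Radon measure on a locally compact Polish space $Y$, and $\iota:Y\to\Lambda$ is continuous, with $\pers\iota\in L^q(\nu)$ for all $1\le q<\infty$;
\item $\omega:X\times Y\to\R$ is bounded and Borel, and lies in $L^p(\mu\otimes\nu)$.
\end{itemize}
We set $\omega(\cdot,\partial)=0$, and denote the class of networks by $\mathcal P$.
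\end{definition}

The integrability of $\omega$ is automatic when $\nu$ is finite. For infinite $\nu$ it is not spelled out in~\cite{ZSNB}, but the results need it; see Remark~\ref{rem:integrable}. One may also ask that $\nu$ be finite or that $\omega\ge0$, since our constructions preserve both conditions. Full support can always be arranged by restricting to the supports.

\begin{definition}[TpOT Distance]
A \emph{coupling} of networks $P,P'$ is a pair $(\pi,\xi)\in\Pi(\mu,\mu')\times\Pi_{\rm adm}(\nu,\nu')$. For $y\in Y$ and $y'\in Y'$ put
\[
c(y,y')=|\iota(y)-\iota'(y')|,\quad c(y,\partial)=\pers\iota(y),\quad c(\partial,y')=\pers\iota'(y'),\quad c(\partial,\partial)=0.
\]
The distance $d(P,P')=d_{\mathrm{TpOT},p}(P,P')$ is the infimum over all couplings of
\[
\cost(\pi,\xi)=\Big(\|k-k'\|^p_{L^p(\pi\otimes\pi)}+\|c\|^p_{L^p(\xi)}+\|\omega-\omega'\|^p_{L^p(\pi\otimes\xi)}\Big)^{1/p}.
\]
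\end{definition}

The distance is symmetric. It is finite, as one sees by matching all of $\nu$ and $\nu'$ with $\partial$.

\begin{definition}[Weak Isomorphism]
A \emph{weak isomorphism} from $\widetilde P$ to $P$ is a pair of measure-preserving maps $\widetilde X\to X$ and $\widetilde Y\to Y$ which pull $k,\iota,\omega$ back to $\widetilde k,\widetilde\iota,\widetilde\omega$ almost everywhere. We write $P\sim_wP'$ if some network has weak isomorphisms to both $P$ and $P'$.
\end{definition}

\begin{remark}[Normal Form]\label{rem:normal}
The topologies in Definition~\ref{def:network} carry no information. Suppose only that $X,Y$ are standard Borel and that $\iota$ and $\nu$ are Borel, keeping the remaining conditions. By (F1), embed $X$ in $[0,1]$, and embed $Y$ in $\Lambda\times[0,1]$ by $(\iota,j)$, where $j$ is a Borel injection. Push the measures forward and extend $k,\omega$ by zero. Then $\iota$ becomes the first projection. Moreover $\nu$ is finite on every compact subset of $H\times[0,1]$, because the integrable function $\pers\iota$ has a positive lower bound there. We obtain a network in the sense of Definition~\ref{def:network}, with the same couplings and costs as before. We may therefore use such Borel networks freely.
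\end{remark}

\begin{proposition}\label{prop:exist}
Any two networks have an optimal coupling.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:normal} we may take $X=X'=[0,1]$ and regard $\nu,\nu'$ as Radon measures on $Y=Y'=H\times[0,1]$, with $\iota=\iota'$ the first projection. Give $\overline Y$ the topology of the \emph{one-point compactification}, with $\partial$ at infinity. Then $E$ is locally compact and Polish.

Each compact subset of $E$ lies in $(K\times\overline Y)\cup(\overline Y\times K)$ for some compact $K\subset Y$, so every admissible coupling gives it mass at most $\nu(K)+\nu'(K)$. For $f\in C_c(Y)$, extended by $f(\partial)=0$, the functions $f(y)$ and $f(y')$ belong to $C_c(E)$. Hence vague limits of admissible couplings are admissible. Likewise $\Pi(\mu,\mu')$ is closed. By (F2), some minimising sequence $(\pi_i,\xi_i)$ converges vaguely to a coupling $(\pi,\xi)$.

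The function $c$ is lower semicontinuous on $E$. Indeed, it is continuous on the open set $Y\times Y$, and so are its restrictions to $Y\times\{\partial\}$ and $\{\partial\}\times Y$. If $(y_i,y_i')\in Y\times Y$ tends to $(y,\partial)$, then all accumulation points of $\iota(y_i')$ in $\R^2$ lie on the diagonal line, so $\liminf c(y_i,y_i')\ge\pers\iota(y)$. The case of $(\partial,y')$ is symmetric. Thus $\|c\|_{L^p(\xi)}\le\liminf\|c\|_{L^p(\xi_i)}$.

Next, $\|\omega-\omega'\|_{L^p(\pi_i\otimes\xi_i)}\to\|\omega-\omega'\|_{L^p(\pi\otimes\xi)}$, by the usual approximation argument (compare~\cite{CM,HyperCOT}). If $\omega,\omega'\in C_c(X\times Y)$, this holds because $|\omega-\omega'|^p\in C_c(X\times X\times E)$. In general, replacing $\omega,\omega'$ by $g,g'\in C_c(X\times Y)$ changes each of these norms by at most $\|\omega-g\|_{L^p(\mu\otimes\nu)}+\|\omega'-g'\|_{L^p(\mu'\otimes\nu')}$. This bound does not depend on the coupling and can be made arbitrarily small. The same argument applies to $k-k'$. Hence $\cost(\pi,\xi)\le\liminf\cost(\pi_i,\xi_i)$.
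\end{proof}

\subsection{Networks as vectors}

We now write several networks on common parameter spaces. A feature which is absent from a network is placed at an actual point of $\Delta$. This allows networks to be subtracted and averaged.

A \emph{frame} is a pair of standard Borel measure spaces $(S,m)$ and $(T,n)$, where $m$ is a probability measure and $n$ is $\sigma$-finite. Consider the vector space of triples $u=(k_u,\iota_u,\omega_u)$ of Borel maps $k_u:S\times S\to\R$, $\iota_u:T\to\R^2$ and $\omega_u:S\times T\to\R$, and put
\[
\|u\|^p=\|k_u\|^p_{L^p(m\otimes m)}+\|\iota_u\|^p_{L^p(n)}+\|\omega_u\|^p_{L^p(m\otimes n)}\in[0,\infty].
\]
This is the $L^p$ norm on the disjoint union of $S\times S$, two copies of $T$, and $S\times T$.

\begin{definition}[Model]
The triple $u$ is a \emph{model} of $P$ if there are Borel maps $\phi:S\to X$ and $\psi:T\to\overline Y$, with $\phi_\#m=\mu$ and $(\psi_\#n)|_Y=\nu$, such that
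\[
k_u=k\circ(\phi\times\phi),\qquad \omega_u=\omega\circ(\phi\times\psi),\qquad
\iota_u=\iota\circ\psi\ \text{ on }\{\psi\ne\partial\},\qquad \iota_u\in\Delta\ \text{ on }\{\psi=\partial\}.
\]
\end{definition}

Every network has a model, namely $(k,\iota,\omega)$ on the frame $(X,\mu),(Y,\nu)$. If $u,v$ are models on one frame and $t\in[0,1]$, then
\[
u_t=(1-t)u+tv
\]
is again a model. Indeed, $\pers\iota_{u_t}=(1-t)\pers\iota_u+t\pers\iota_v$ lies in every $L^q(n)$, and $\omega_{u_t}$ vanishes wherever this function does. So $u_t$ models the Borel network obtained by restricting it to $S$ and $\{\iota_{u_t}\in\Lambda\}\subset T$.

\begin{lemma}[Projection]\label{lem:project}
If $u,v$ are models of $P,P'$ on one frame, then $d(P,P')\le\|u-v\|$.
\end{lemma}

\begin{proof}
Let $\phi,\psi$ and $\phi',\psi'$ be the maps of the two models. They induce the coupling $\pi=(\phi,\phi')_\#m$, $\xi=((\psi,\psi')_\#n)|_E$. The $k$ and $\omega$ terms of $\cost(\pi,\xi)^p$ equal those of $\|u-v\|^p$. For the remaining term, use
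\begin{equation}\label{eq:pointwise}
c(\psi,\psi')\le|\iota_u-\iota_v|,
\end{equation}
which holds on $T$ because $\pers$ is the distance to the diagonal.
\end{proof}

An \emph{extension} of a frame is a second frame with an affine map $a\mapsto\hat a$ from old triples to new ones, such that $\|\hat a-\hat b\|=\|a-b\|$ and $\hat a$ models every network that $a$ does. Since an extension preserves distances, convex combinations and the networks being modelled, we omit the hats after the next proof.

\begin{lemma}[Lifting]\label{lem:lift}
Let $u$ be a model of $P$ and let $P'$ be any network. On some extension of the frame there is a model $v$ of $P'$ with $\|\hat u-v\|=d(P,P')$.
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be the maps of $u$, and let $(\pi,\xi)$ be an optimal coupling of $P,P'$. By (F3), write $\pi=\mu(\diff x)\,\pi_x(\diff x')$ and $\xi|_{Y\times\overline{Y'}}=\nu(\diff y)\,\xi_y(\diff y')$, and set $\xi_\partial=\delta_\partial$. The new frame is
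\begin{align*}
\hat S&=S\times X', & \hat m&=m(\diff s)\,\pi_{\phi(s)}(\diff x'),\\
\hat T&=(T\times\overline{Y'})\sqcup Y', & \hat n&=n(\diff\tau)\,\xi_{\psi(\tau)}(\diff y')\ \sqcup\ \xi(\{\partial\}\times\diff y').
\end{align*}
The second piece of $\hat T$ holds the features of $P'$ which come from the diagonal.

Given a triple $a$, define $\hat a$ by pulling back along the measure-preserving projections $\hat S\to S$ and $T\times\overline{Y'}\to T$, and by setting $\iota_{\hat a}=\Proj\iota'(y')$ and $\omega_{\hat a}=0$ over the second piece. These last values do not depend on $a$, so $a\mapsto\hat a$ is affine and preserves distances. If $a$ models a network, then so does $\hat a$: pull back its two maps and send the second piece to $\partial$. We thus have an extension. Let $\hat\phi,\hat\psi$ be the resulting maps of $\hat u$.

By construction, $(\hat\phi,x')_\#\hat m=\pi$ and $((\hat\psi,y')_\#\hat n)|_E=\xi$. So the coordinates $x',y'$ define a model $v$ of $P'$, once we choose $\iota_v=\Proj\iota_{\hat u}$ on $\{y'=\partial\}$. We then have $|\iota_{\hat u}-\iota_v|=c(\hat\psi,y')$, except possibly on the part of the first piece where $\hat\psi=\partial$ and $y'\ne\partial$. That part is null because $\xi_\partial=\delta_\partial$. Hence $\|\hat u-v\|=\cost(\pi,\xi)$.
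\end{proof}

\subsection{Metric properties}

\begin{theorem}\label{thm:metric}
The function $d$ is a pseudometric on $\mathcal P$, and $d(P,P')=0$ if and only if $P\sim_wP'$. It therefore induces a metric on $\Q$.
\end{theorem}

\begin{proof}
Take a model $o$ of a network $R$. Two applications of Lemma~\ref{lem:lift} give models $u,v$ of $P,P'$ with $\|u-o\|=d(P,R)$ and $\|o-v\|=d(R,P')$. By Lemma~\ref{lem:project},
\[
d(P,P')\le\|u-v\|\le d(P,R)+d(R,P').
\]

If $(\phi,\psi)$ and $(\phi',\psi')$ are weak isomorphisms from $\widetilde P$ to $P$ and $P'$, then $((\phi,\phi')_\#\widetilde\mu,(\psi,\psi')_\#\widetilde\nu)$ is a coupling of cost zero. Conversely, if $d(P,P')=0$, then Proposition~\ref{prop:exist} gives a coupling $(\pi,\xi)$ of cost zero. Since $c>0$ on $E\setminus(Y\times Y')$, the measure $\xi$ is concentrated on $Y\times Y'$. Equip $(X\times X',\pi)$ and $(Y\times Y',\xi)$ with the pullbacks of $k,\iota,\omega$. These agree almost everywhere with the pullbacks of $k',\iota',\omega'$, so the coordinate projections are weak isomorphisms from this network to $P$ and to $P'$.
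\end{proof}

We write $[P]$ for the class of $P$. By Lemma~\ref{lem:project}, all networks with a given model $u$ lie in one class, which we denote by $[u]$.

\section{Characterisation of geodesics}\label{sec:geodesics}

\subsection{Notions from metric geometry}

A \emph{geodesic} in a metric space is a path $(\gamma_t)_{t\in[0,1]}$ with $d(\gamma_s,\gamma_t)=|t-s|\,d(\gamma_0,\gamma_1)$ for all $s,t$. It is enough to check the inequality $\le$, since a strict inequality would contradict the triangle inequality along $\gamma_0,\gamma_s,\gamma_t,\gamma_1$ for $s<t$. A space is \emph{geodesic} if any two points are joined by a geodesic. It then has \emph{curvature bounded below by zero} if
\begin{equation}\label{eq:curv}
d(\gamma_t,z)^2\ge(1-t)\,d(\gamma_0,z)^2+t\,d(\gamma_1,z)^2-t(1-t)\,d(\gamma_0,\gamma_1)^2
\end{equation}
for every geodesic $\gamma$, every point $z$ and every $t\in[0,1]$.

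\subsection{Geodesics between networks}

Let $(\pi,\xi)$ be an optimal coupling of $P$ and $P'$. Following~\cite{ZSNB}, define
\begin{equation}\label{eq:convex}
P_t=\Big(\big(X\times X',\,(1-t)k+tk',\,\pi\big),\ \big(E,\,(1-t)\iota+t\iota',\,\xi\big),\ (1-t)\omega+t\omega'\Big).
\end{equation}
Here $\iota$ is read as $\Proj\iota'(y')$ at $(\partial,y')$, and $\iota'$ as $\Proj\iota(y)$ at $(y,\partial)$. For $t=0$ and $t=1$, the piece of $E$ sent to $\Delta$ is deleted. If $E=(Y\times Y')\sqcup Y\sqcup Y'$ carries the disjoint union topology, then $P_t$ satisfies Definition~\ref{def:network} whenever $P$ and $P'$ do. The path $[P_t]$ is called a \emph{convex geodesic}, a name justified by the next result.

\begin{theorem}\label{thm:geo}
For $1\le p<\infty$, the path $[P_t]$ is a geodesic from $[P]$ to $[P']$. In particular, $\Q$ is a geodesic space.
\end{theorem}

\begin{proof}
On the frame $(X\times X',\pi),(E,\xi)$, the triples $u=(k,\iota,\omega)$ and $v=(k',\iota',\omega')$, read as above, model $P$ and $P'$. They satisfy $\|u-v\|=\cost(\pi,\xi)=d(P,P')$, and $u_t$ models $P_t$. Hence $[P_0]=[P]$ and $[P_1]=[P']$, and Lemma~\ref{lem:project} gives $d(P_s,P_t)\le\|u_s-u_t\|=|t-s|\,d(P,P')$.
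\end{proof}

For the converse, we lift from the midpoint. The two endpoints determine a segment, and strict convexity forces every other point of the geodesic onto it.

\begin{theorem}\label{thm:convex}
Let $1<p<\infty$. Every geodesic $\gamma$ from $[P]$ to $[P']$ is convex: there is an optimal coupling of $P$ and $P'$ for which $\gamma_t=[P_t]$ for all $t\in[0,1]$.
\end{theorem}

\begin{proof}
We may assume that $L=d(P,P')>0$. Take a model $o$ of $\gamma_{1/2}$. Lemma~\ref{lem:lift} gives models $u,v$ of $P,P'$ with $\|u-o\|=\|o-v\|=L/2$. By Lemma~\ref{lem:project} we have $\|u-v\|\ge L$, so (F4) yields
\[
o=\tfrac12(u+v),\qquad \|u-v\|=L.
\]

Now let $t<1/2$. On a further extension, Lemma~\ref{lem:lift} gives a model $w$ of $\gamma_t$ with $\|w-o\|=(\frac12-t)L$. By Lemma~\ref{lem:project},
\[
\|w-v\|\ge d(\gamma_t,\gamma_1)=(1-t)L=\|w-o\|+\|o-v\|.
\]
By (F4) again, $w-o=(1-2t)(o-v)$, that is, $w=u_t$ almost everywhere. Thus $\gamma_t=[u_t]$. Extensions do not change the class $[u_t]$, so this holds on the frame where $u$ and $v$ were first chosen. For $t>1/2$, exchange the roles of $u$ and $v$.

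It remains to write $[u_t]$ in the form~\eqref{eq:convex}. Let $(\pi,\xi)$ be the coupling induced by $u,v$ in the proof of Lemma~\ref{lem:project}. Since $L\le\cost(\pi,\xi)\le\|u-v\|=L$, this coupling is optimal, and~\eqref{eq:pointwise} is an equality outside a null subset of $T$, which we discard. Nearest points on the diagonal are unique, so $\iota_v=\Proj\iota_u$ where $\psi'=\partial$, and $\iota_u=\Proj\iota_v$ where $\psi=\partial$. These are the conventions of~\eqref{eq:convex}. Hence for $0<t<1$ the maps $(\phi,\phi')$ and $(\psi,\psi')$, with $(\partial,\partial)$ as the virtual point, make $u_t$ a model of $P_t$. The endpoints are covered by Theorem~\ref{thm:geo}.
\end{proof}

One more lift gives the curvature bound.

\begin{theorem}\label{thm:curv}
For $p=2$, the space $(\Q,d)$ has curvature bounded below by zero.
\end{theorem}

\begin{proof}
By the preceding results, any geodesic has the form $\gamma_t=[u_t]$ with $\|u-v\|=d(\gamma_0,\gamma_1)$. Fix $t$ and a class $z$. Lemma~\ref{lem:lift} gives a model $w$ of $z$ with $\|u_t-w\|=d(\gamma_t,z)$. The differences $u-w$ and $v-w$ have finite norm, so they lie in a Hilbert space, where
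\[
\|u_t-w\|^2=(1-t)\|u-w\|^2+t\|v-w\|^2-t(1-t)\|u-v\|^2.
\]
Lemma~\ref{lem:project} gives $\|u-w\|\ge d(\gamma_0,z)$ and $\|v-w\|\ge d(\gamma_1,z)$, and~\eqref{eq:curv} follows.
\end{proof}

\begin{remark}[Integrability of $\omega$]\label{rem:integrable}
If $\omega\notin L^p(\mu\otimes\nu)$, then $P$ is at infinite distance from every network with $\nu'=0$. So the condition is necessary for $d$ to be a metric. Allowing infinite distances does not help, because Theorem~\ref{thm:convex} then fails already for $p=2$.

To see this, let $X$ be a point, $k=0$ and $\omega=1$. Use orthonormal coordinates centred at $(2,2)$, the first along the diagonal and the second pointing into $\Lambda$. Put $z_0=(0,1)$ and $z_i=(2^{-i},8^{-i})$ for $i\ge1$. Let $P$ and $P'$ carry counting measure on $\{z_i\}_{i\ge0}$ and $\{z_i\}_{i\ge1}$, respectively. Sending $z_0$ to $z_i$ has squared cost $|z_0-z_i|^2>1$, and sending it to $\partial$ has squared cost $2$, so every coupling costs more than $1$. On the other hand, consider the matching which sends $z_0$ to $z_N$, sends $z_i$ to $z_{i+1}$ for $i\ge N$, and fixes the other points. Its cost tends to $1$ as $N\to\infty$. Thus $d(P,P')=1$ and no optimal coupling exists. The same matchings show that moving $z_0$ along $(0,1-t)$ gives a geodesic from $[P]$ to $[P']$, and this geodesic cannot be convex.
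\end{remark}

\section{Conclusion}

Once optimal couplings are known to exist, the geometry of TpOT rests on two properties of models. Passing from models to networks does not increase distances, and distances from one chosen model can be realised exactly. These give the metric, geodesic and curvature theorems of~\cite{ZSNB} without separate estimates for the three terms of the cost. Since the midpoint argument uses only strict convexity, it also extends the description of geodesics from $p=2$ to all $1<p<\infty$.

\end{document}
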